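\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\X{\mathbf X}
\newcommand\U{\mathbf U}
\newcommand\B{\mathbf B}
\newcommand\D{\mathbf D}
\newcommand\DMod{\mathbf{DMod}}
\newcommand\VD{\mathbb D}
\newcommand\F{\mathcal F}
\newcommand\fg{\mathfrak g}
\newcommand\ft{\mathfrak t}
\newcommand\fa{\mathfrak a}
\newcommand\fh{\mathfrak h}
\DeclareMathOperator\HH{HH}
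\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Bun{Bun}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\CT{CT}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\pr{pr}

\title[Hochschild cohomology of D-modules]{Hochschild cohomology of D-modules on quotient stacks and on $\Bun_G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hochschild cohomology of the category of D-modules on an arbitrary quotient stack $Y/G$ is finitely generated, and we describe its spectrum.
The points are conjugacy classes of pairs consisting of a semisimple element of $\Lie G$ and a block of equivariant D-modules on its fixed locus.
We also compute the support of every holonomic D-module.
For the stack of $G$-bundles on a curve of genus at least two we find all continuous characters of the Hochschild cohomology, and we show that supports are governed by constant terms.
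If $G$ has connected center, the algebra modulo locally nilpotent elements is, on each component, the polynomial ring on the even Atiyah--Bott classes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every object of a dg category has a support in the spectrum of the Hochschild cohomology of the category \cite{BIK}.
To use this invariant one needs to know that the ring is finitely generated, what its points are, and how to decide whether a point lies in the support of a given object.
For the cohomology of finite groups these three questions are answered by the theorems of Evens--Venkov, Quillen \cite{Q} and Avrunin--Scott \cite{AS}.

Koppensteiner \cite{K1} began the study of this support theory for the category $\DMod(\X)$ of D-modules on an algebraic stack $\X$.
His motivation was to find an automorphic counterpart of the singular support of Arinkin and Gaitsgory \cite{AG}.
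Let $\HH^\bullet(\X)$ denote the Hochschild cohomology algebra of $\DMod(\X)$, and let $\Delta$ be the diagonal of $\X$.
His starting point is the identity
\[
  \HH^\bullet(\X)=\Ext^\bullet(\Delta_!k_\X,\Delta_!k_\X)=H^\bullet(\X,\Delta^!\Delta_!k_\X).
\]
For torus quotients he computes $\Delta^!\Delta_!k_\X$ by base change to the loop space of $\X$.
He also observes that this base change fails for $\mathbb P^1/\mathbb G_a$, and he singles out two cases for further work: quotients by arbitrary affine groups, and the stack $\Bun_G$ of $G$-bundles on a curve.
In \cite{K2} he obtained a formula for the quotient of a flag variety by a maximal unipotent subgroup.
Elliott and Yoo \cite{EY} studied supports over $\ft/W$ on the spectral side of the geometric Langlands correspondence, and pointed out the lack of a method for $\HH^\bullet(\Bun_G)$ when $G$ is not abelian.

In this paper we answer the three questions above for all quotient stacks and apply the answers to $\Bun_G$.
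We do not try to repair the base change.
Instead we restrict the kernel $\Delta_!k_\X$, which is the kernel of the pseudo-identity of \cite{DG2}, to fixed loci of tori.
This is a $*$-restriction, so base change is available, and the error term vanishes after equivariant localization.
We obtain ring homomorphisms between Hochschild cohomologies, which play the role of the Brauer homomorphisms of modular representation theory.

We work over $\CC$.
Let $\X=Y/G$.
The points of the spectrum of $R_G=H^\bullet(\B G)$ are the conjugacy classes of semisimple elements $\xi\in\fg$, and we write $M^\wedge_\xi$ for the completion of an $R_G$-module at $\xi$.
Let $T_\xi$ be the smallest torus whose Lie algebra contains $\xi$, let $Y^\xi$ be its fixed locus and $G_\xi$ its centralizer, and put $\X^\xi=Y^\xi/G_\xi$.
A \emph{block} of $\X$ is a primitive idempotent of $\HH^0(\X)$, or equivalently an indecomposable direct factor of $\DMod(\X)$.
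The \emph{support} $V(\F)$ of a bounded holonomic complex $\F$ is the support of the $\HH^\bullet(\X)$-module $\Ext^\bullet(\F,\F)$.

\begin{theorem}\label{thm:main}
Let an affine algebraic group $G$ act on a scheme $Y$ of finite type over $\CC$, and let $\X=Y/G$.
\begin{enumerate}
\item\label{main:fg} $\HH^\bullet(\X)$ is a finitely generated $R_G$-module.
\item\label{main:loc} For every semisimple $\xi\in\fg$ there is a canonical isomorphism of algebras
\[
  \Br_\xi\colon \HH^\bullet(\X)^\wedge_\xi\xrightarrow{\ \sim\ }\HH^\bullet(\X^\xi)^\wedge_\xi .
\]
\item\label{main:pts} The points of $\Spec\HH^\bullet(\X)$ are in canonical bijection with the $G$-conjugacy classes of pairs $(\xi,b)$, where $\xi\in\fg$ is semisimple and $b$ is a block of $\X^\xi$.
\item\label{main:supp} The point $(\xi,b)$ lies in $V(\F)$ if and only if, for some $y\in Y^\xi$, the $T_\xi$-equivariant cohomology of the stalk of $b\cdot(\F|_{\X^\xi})$ at $y$ has $\xi$ in its support.
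\end{enumerate}
\end{theorem}

Now let $G$ be connected reductive with center $Z_G$, and let $C$ be a smooth connected projective curve.
The stack $\Bun_G$ is not quasi-compact.
We call a homomorphism $\HH^\bullet(\Bun_G)\to\CC$ a \emph{continuous character} if it depends only on the restriction to some quasi-compact open substack.
We call a class \emph{locally nilpotent} if its restriction to every such substack is nilpotent.
The support of a holonomic D-module on $\Bun_G$ is the union of the supports of its restrictions to these substacks.

The group $\pi_0(Z_G)$ acts on the identity functor.
Let $e_1\in\HH^0(\Bun_G)$ be the projector onto the invariants, so that $e_1=1$ when $Z_G$ is connected.
Choose homogeneous generators $p_1,\dots,p_r$ of $R_G$ such that $p_1,\dots,p_s$ come from the adjoint group and the others are linear.
Evaluating $p_i$ on the universal bundle gives a class on $\Bun_G\times C$.
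Let $a_i$ be its restriction to a point of $C$, and let $f_i$ be its integral over $C$.

\begin{theorem}\label{thm:bun}
Assume that $C$ has genus $g\ge2$.
\begin{enumerate}
\item\label{bun:pts} The continuous characters of $\HH^\bullet(\Bun_G)$ are in canonical bijection with the conjugacy classes of triples $(\xi,d,\chi)$.
Here $\xi\in\fg$ is semisimple with centralizer $L$, $d\in\pi_1(L)$, and $\chi$ is a character of $\pi_0(Z_L)$.
\item\label{bun:ring} There is an isomorphism of graded algebras
\[
  e_1\HH^\bullet(\Bun_G)\big/(\text{locally nilpotent classes})\;\cong\prod_{d\in\pi_1(G)}\CC[a_1,\dots,a_r,f_1,\dots,f_s],
\]
where the product is taken degree by degree.
\item\label{bun:range} Let $G$ be semisimple, and let $2\mu$ be the least dimension of a noncentral conjugacy class in $G$.
Then
\[
  \HH^i(\Bun_G)\cong H^i(\Bun_G)\otimes\CC[Z_G]\qquad\text{for all } i<(g-1)\mu .
\]
\item\label{bun:supp} Let $\F$ underlie a pure polarizable Hodge module on $\Bun_G$.
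Then $(\xi,d,\chi)$ lies in the support of $\F$ if and only if the constant term of $\F$ has a nonzero $\chi$-isotypic part on $\Bun_L^d$.
In particular, $\F$ is cuspidal if and only if its support lies over $\xi=0$.
\end{enumerate}
\end{theorem}

Equivariant localization for sheaves is classical; see \cite[Theorem~6.2]{GKM} and \cite{EM}, and \cite{KR} for a recent categorical form.
Its use for Ext algebras goes back to Lusztig \cite{Lu} and Chriss--Ginzburg \cite{CG}.
The view of localization as a Brauer homomorphism compatible with the six operations is due to Treumann \cite{T}.
The form of Theorem~\ref{thm:main}\ref{main:pts} is modelled on Linckelmann's results for blocks of finite groups \cite{Li1,Li2}.
The new step is to apply these ideas to the diagonal kernel.

\subsection*{Contents}

Section~\ref{sec:dmod} fixes conventions and recalls the finiteness of equivariant Ext groups.
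In Section~\ref{sec:kernel} we describe Hochschild cohomology and its action through kernels, and we treat the case of a central torus acting trivially.
Section~\ref{sec:loc} constructs $\Br_\xi$, and Section~\ref{sec:supp} completes the proof of Theorem~\ref{thm:main}.

To apply that theorem one has to know the blocks.
For this purpose Section~\ref{sec:low} computes Hochschild cohomology in low degrees when the stabilizers are small.
Theorem~\ref{thm:bun} is proved in Section~\ref{sec:bun}.

\subsection*{Future directions}

We do not compute the whole algebra $\HH^\bullet(\Bun_G)$.
The ideal of locally nilpotent classes remains undetermined beyond the range of Theorem~\ref{thm:bun}\ref{bun:range}, and we do not expect that range to be optimal.
We do not know whether this ideal is nilpotent.
If $Z_G$ is disconnected, we determine the continuous characters of the factor $(1-e_1)\HH^\bullet(\Bun_G)$ but not its reduced ring.

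\section{D-modules on quotient stacks}\label{sec:dmod}

A \emph{quotient stack} is a stack $\X=Y/G$ with $Y$ a scheme of finite type and $G$ an affine algebraic group.
We do not assume that $Y$ is separated, or that $G$ is connected or reductive.
For the category $\DMod(\X)$ we refer to \cite{DG1} and \cite[Section~2]{K1}.

Let $\D(\X)\subset\DMod(\X)$ be the subcategory of bounded complexes with holonomic cohomology.
These categories have the usual six operations along equivariant maps, Verdier duality $\VD$, and external products satisfying the K\"unneth formula.
The object $k_\X$ corresponds to the constant sheaf under the Riemann--Hilbert correspondence.
We put $\Ext^\bullet(\F,\F')=\bigoplus_n\Hom(\F,\F'[n])$ and $H^\bullet(\X)=\Ext^\bullet(k_\X,k_\X)$.
This ring, and hence $R_G$, acts centrally on $\D(\X)$.
The functors attached to $G$-equivariant maps are $R_G$-linear.

By a \emph{point} or \emph{character} of a graded-commutative algebra we mean an algebra homomorphism to $\CC$, ignoring the grading.
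Completions also ignore the grading.
We only complete finitely generated modules, so completion is exact.

Fix a maximal torus $T\subset G$, and put $N=N_G(T)$ and $W=\pi_0(N)$.

\begin{lemma}\label{lem:finite}
Let $\F,\F'\in\D(\X)$ and let $\pi\colon Y/T\to\X$ be the projection.
Then
\[
  \Ext^\bullet(\F,\F')=\Ext^\bullet(\pi^*\F,\pi^*\F')^W,
\]
and both Ext groups are finitely generated $R_G$-modules.
Moreover $\F$ is a direct summand of $\pi_!\pi^!\F$.
\end{lemma}

\begin{proof}
Factor $\pi$ as $Y/T\to Y/N^0\to Y/N\to Y/G$.
The first and last maps are fiber bundles with fibers $N^0/T$ and $G/N$.
Both fibers have the rational cohomology of a point, so pullback along these maps is fully faithful.
The middle map is a Galois covering with group $W$.
This proves the formula and the last assertion.
In particular $R_G=R_T^W$, so $R_T=\CC[\ft]$ is finite over $R_G$.

The group $\Ext^\bullet(\pi^*\F,\pi^*\F')$ is the cohomology of an object of $\D(\B T)$, namely the direct image of the internal Hom.
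Since $T$ is connected, every object of $\D(\B T)$ is a finite extension of shifts of $k_{\B T}$.
Its cohomology is therefore finitely generated over $R_T$.
\end{proof}

An element of $\fg$ is \emph{semisimple} if it lies in the Lie algebra of a torus.
By the conjugacy of maximal tori, $\Spec R_G=\ft/W$ is the set of semisimple conjugacy classes.
We will always choose the representative $\xi$ in $\ft$.

\section{The diagonal kernel}\label{sec:kernel}

Put $K_\X=\Delta_!k_\X\in\D(\X\times\X)$.
Continuous endofunctors of $\DMod(\X)$ are given by kernels in $\DMod(\X\times\X)$, and the identity has kernel $\Delta_*\omega_\X=\VD K_\X$ \cite[Section~8.4]{DG1}.
Hence, as in \cite[Section~4]{K1},
\begin{equation}\label{eq:hh}
  \HH^\bullet(\X)=\Ext^\bullet(K_\X,K_\X).
\end{equation}
Duality reverses products, but this is harmless because $\HH^\bullet(\X)$ is graded-commutative.
The diagonal is the quotient by $G\times G$ of the map
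\[
  a\colon G\times Y\to Y\times Y,\qquad (\gamma,y)\mapsto(y,\gamma y),
\]
where $(\gamma_1,\gamma_2)\cdot(\gamma,y)=(\gamma_2\gamma\gamma_1^{-1},\gamma_1y)$.
Thus $K_\X$ is the equivariant complex $a_!k$.

\subsection{The action on Ext groups}

\begin{lemma}\label{lem:action}
For $\F,\F'\in\D(\X)$ there is an isomorphism of $\HH^\bullet(\X)$-modules
\[
  \Ext^\bullet(\F,\F')\cong\Ext^\bullet(K_\X,\F'\boxtimes\VD\F).
\]
The action on the left is by natural transformations, and the action on the right is by composition.
\end{lemma}

\begin{proof}
The functor with kernel $Q$ sends $\F'$ to the renormalized direct image of $Q\otimes^!\pr_1^!\F'$ along $\pr_2$.
This maps to the ordinary direct image, naturally in $Q$.
For $Q=\Delta_*\omega_\X$ the map is an isomorphism and both sides are $\F'$.
So we may compute the action with ordinary direct images.
For holonomic $Q$, adjunction and duality give
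\[
  \Ext^\bullet\bigl(\F,\pr_{2,*}(Q\otimes^!\pr_1^!\F')\bigr)
  =\Ext^\bullet(\VD\F'\boxtimes\F,Q)
  =\Ext^\bullet(\VD Q,\F'\boxtimes\VD\F),
\]
naturally in $Q$.
\end{proof}

We will use two kinds of Hochschild classes.
First, $\Delta_!$ gives a homomorphism $H^\bullet(\X)\to\HH^\bullet(\X)$, under which a cohomology class acts on every object by multiplication.
The action on $k_\X$ is a ring homomorphism
\[
  \varepsilon\colon\HH^\bullet(\X)\to H^\bullet(\X)
\]
that is left inverse to it (compare \cite[Proposition~4.3]{K1}).

Second, let $z\in G$ be central and act trivially on $Y$.
The translation $(\gamma,y)\mapsto(z\gamma,y)$ induces an automorphism $[z]$ of $K_\X$.
It corresponds to the action of $z$ on the identity functor.
By homotopy invariance, $[z]$ is constant on connected families of such elements.

The ring $R_{G\times G}=R_G\otimes R_G$ acts on $K_\X$ through $\Delta^*$, that is, through the multiplication map to $R_G$.
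Therefore Lemma~\ref{lem:finite} for $\X\times\X$ proves Theorem~\ref{thm:main}\ref{main:fg}.
In particular $\HH^\bullet(\X)$ is bounded below and finite-dimensional in each degree, and there are finitely many blocks.
For the same reason, the completion of $\Ext^\bullet(K_\X,-)$ at $(\xi,\xi)$ agrees with its completion at $\xi$.

\subsection{Central tori}

\begin{lemma}\label{lem:central}
Let $A\subset G$ be a central torus acting trivially on $Y$.
Put $\fa=\Lie A$ and $\overline\X=Y/(G/A)$.
\begin{enumerate}
\item\label{central:prod} There is an isomorphism of algebras
\[
  \HH^\bullet(\X)\cong\HH^\bullet(\overline\X)\otimes\CC[\fa]\otimes{\textstyle\bigwedge}\fa ,
\]
with $\fa^*$ in degree $2$ and $\fa$ in degree $-1$.
It is compatible with cohomology classes and with the classes $[z]$, and it identifies the blocks of $\X$ and $\overline\X$.
\item\label{central:pts} Let $\xi\in\fa$ and let $b$ be a block of $\X$.
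There is exactly one character of $\HH^\bullet(\X)$ that lies over $\xi$ and sends $b$ to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose a faithful representation of $G$ into weight spaces for $A$.
Their determinants are characters of $G$ whose differentials span $\fa^*$.
So there is a homomorphism $G\to A'$ to a torus whose restriction to $A$ is an isogeny.
Let $\Gamma\subset A$ be the kernel of this isogeny.
Then $G/\Gamma=G/A\times A'$, and $\X\to\overline\X\times\B A'$ is a $\Gamma$-gerbe.
Pullback identifies $\DMod(\overline\X\times\B A')$ with the direct factor of $\DMod(\X)$ on which $\Gamma$ acts trivially.
This factor is everything, because $[z]=1$ for all $z$ in the connected group $A$.

By \eqref{eq:hh} and the K\"unneth formula, $\HH^\bullet(\X)=\HH^\bullet(\overline\X)\otimes\HH^\bullet(\B A')$.
Up to an automorphism of $\B A'\times\B A'$, the diagonal of $\B A'$ is the product of the identity with $\mathrm{pt}\to\B A'$.
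Hence $\HH^\bullet(\B A')=H^\bullet(\B A')\otimes H_{-\bullet}(A')=\CC[\fa]\otimes\bigwedge\fa$.
The compatibilities hold because the equivalence is a pullback functor.
Polynomial and exterior variables create no new idempotents.
This proves \ref{central:prod}.

We have $R_G=R_{G/A}\otimes\CC[\fa]$, and $\xi$ corresponds to $(0,\xi)$.
So for \ref{central:pts} we may replace $\X$ by $\overline\X$ and $\xi$ by $0$.
The quotient of $b\HH^\bullet(\X)$ by the augmentation ideal of $R_G$ is a finite-dimensional graded algebra.
It is nonzero by the graded Nakayama lemma.
Its homogeneous elements of nonzero degree are nilpotent, and its part of degree zero is a quotient of the local algebra $b\HH^0(\X)$.
It therefore has exactly one character.
\end{proof}

\section{Localization of the kernel}\label{sec:loc}

Fix $\xi\in\ft$ and write $L=G_\xi$.
The torus $T_\xi$ is central in $L$.
The fixed locus $Y^\xi$ is closed, being the zero locus of the vector field $\xi$.
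We consider the morphism
\[
  f\colon\X^\xi=Y^\xi/L\xrightarrow{\ i\ }Y/L\longrightarrow Y/G=\X,
\]
and we denote by $j$ the open complement of $i$.
The restriction $\F|_{\X^\xi}$ in Theorem~\ref{thm:main} is $f^*\F$.

\subsection{Negligible objects}

\begin{definition}
An object $\F\in\D(\X)$ is \emph{negligible at $\xi$} if $\Ext^\bullet(\F,\F)^\wedge_\xi=0$.
\end{definition}

Equivalently, some homogeneous $\rho\in R_G$ with $\rho(\xi)\ne0$ acts on $\F$ by zero.
All completed Ext groups into or out of a negligible object vanish.
Negligible objects form a thick subcategory.
They are preserved by the functors attached to equivariant maps, and by restriction to a subgroup whose Lie algebra contains $\xi$.

The next statement is the form of the localization theorem that we need.
We include the proof because $G$ and $Y$ are arbitrary.

\begin{lemma}\label{lem:loc}
If $Y^\xi$ is empty, every object of $\D(\X)$ is negligible at $\xi$.
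In general, $f^*$ induces isomorphisms
\[
  \Ext^\bullet(\F,\F')^\wedge_\xi\xrightarrow{\ \sim\ }\Ext^\bullet(f^*\F,f^*\F')^\wedge_\xi .
\]
\end{lemma}

\begin{proof}
Let $M$ be the Ext group of $\F$ and $\F'$ on $Y/T$.
Its completion as an $R_G$-module is the direct sum of its completions as an $R_T$-module at the points of $W\xi$.
Taking invariants and using Lemma~\ref{lem:finite}, we get
\begin{equation}\label{eq:torus}
  \Ext^\bullet(\F,\F')^\wedge_\xi=(M^\wedge_\xi)^{W_\xi},
\end{equation}
where the completion on the right is over $R_T$.
The stabilizer $W_\xi$ equals $\pi_0(N_L(T))$.
So the right side does not change when $G$ is replaced by $L$, and pullback to $Y/L$ is an isomorphism on completed Ext groups.

Suppose that $Y^\xi$ is empty.
Stratify $Y$ by finitely many $T$-stable subvarieties $S$, each with constant stabilizer $T_S$.
Since $\xi\notin\Lie T_S$, there is a character $u$ of $T/T_S$ with $u(\xi)\ne0$.
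The torus $T/T_S$ acts freely on $S$, so $u$ is nilpotent in $H^\bullet(S/T)$.
Thus every object of $\D(S/T)$ is negligible, and hence so is every object of $\D(Y/T)$.
The first assertion follows from \eqref{eq:torus}.

In general, the fiber $j_!j^*\F'$ of $\F'\to i_*i^*\F'$ on $Y/L$ is negligible by the first assertion.
The second assertion follows by adjunction.
\end{proof}

\subsection{The Brauer homomorphism}

The fixed stack of $(\xi,\xi)$ in $\X\times\X$ is $\X^\xi\times\X^\xi$.

\begin{proposition}\label{prop:kernel}
There is a canonical morphism
\[
  \theta\colon(f\times f)^*K_\X\longrightarrow K_{\X^\xi}
\]
whose cone is negligible at $(\xi,\xi)$.
\end{proposition}

\begin{proof}
Consider the $L\times L$-scheme
\[
  E=\{(\gamma,y)\in G\times Y : y\in Y^\xi,\ \gamma y\in Y^\xi\}=a^{-1}(Y^\xi\times Y^\xi).
\]
By base change, $(f\times f)^*K_\X=a_!k_E$.
The torus attached to $(\xi,\xi)$ is the diagonal copy of $T_\xi$, which acts on $E$ by $t\cdot(\gamma,y)=(t\gamma t^{-1},y)$.
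Its fixed locus is the closed subscheme $E'=L\times Y^\xi$, and $a_!k_{E'}=K_{\X^\xi}$.
Let $\theta$ be induced by the restriction $k_E\to k_{E'}$.
Its fiber is $a_!k_{E\setminus E'}$, which is negligible by Lemma~\ref{lem:loc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:loc}]
Put $K'=(f\times f)^*K_\X$.
Consider the maps
\[
  \Ext^\bullet(K_\X,K_\X)\xrightarrow{(f\times f)^*}\Ext^\bullet(K',K')
  \xrightarrow{\theta\circ-}\Ext^\bullet(K',K_{\X^\xi})
  \xleftarrow{-\circ\theta}\Ext^\bullet(K_{\X^\xi},K_{\X^\xi}).
\]
By Lemma~\ref{lem:loc} and Proposition~\ref{prop:kernel}, all three become bijective after completion at $(\xi,\xi)$.
So the equation
\begin{equation}\label{eq:br}
  \Br_\xi(\varphi)\circ\theta=\theta\circ(f\times f)^*\varphi
\end{equation}
defines a bijection $\Br_\xi$ between the completions of the outer terms.
The uniqueness of the solution shows that $\Br_\xi$ preserves products and the unit.
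\end{proof}

\begin{lemma}\label{lem:compat}
The isomorphism $\Br_\xi$ commutes with restriction to open substacks.
It sends $c\in H^\bullet(\X)$ to $f^*c$, and it sends $[z]$ to $[z]$.
\end{lemma}

\begin{proof}
The construction of $\theta$ commutes with open restriction.
The class $c$ acts on $K_\X$ as $\pr_1^*c$, and cohomology classes commute with $\theta$.
Translation by $z$ preserves $E$ and $E'$, so it also commutes with $\theta$.
\end{proof}

\section{Points and supports}\label{sec:supp}

\subsection{The spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:pts}]
The isomorphism $\Br_\xi$ identifies the characters of $\HH^\bullet(\X)$ over $\xi$ with those of $\HH^\bullet(\X^\xi)$ over $\xi$.
The torus $T_\xi$ is central in $G_\xi$ and acts trivially on $Y^\xi$.
By Lemma~\ref{lem:central}\ref{central:pts}, these characters correspond to the blocks of $\X^\xi$.
Finally, $G_\xi$ acts on $\X^\xi$ by automorphisms isomorphic to the identity, so it fixes every block.
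\end{proof}

As in Quillen's theorem, the spectrum is assembled from linear spaces.

\begin{corollary}
Let $A\subset T$ be a subtorus and $b$ a block of $\X^A=Y^A/Z_G(A)$.
The map $\xi\mapsto(\xi,b)$, defined for generic $\xi\in\fa$, extends to a finite morphism $\fa\to\Spec\HH^\bullet(\X)$.
Finitely many of these morphisms cover the spectrum.
The Krull dimension of $\HH^\bullet(\X)$ is the largest rank of a stabilizer.
\end{corollary}

\begin{proof}
Consider the finitely many subspaces of $\ft$ given by the Lie algebras of the stabilizers $T_y$, the kernels of the weights of $\fg$, and the fixed spaces of elements of $W$.
The pair $(Y^\xi,G_\xi)$ depends only on which of these subspaces contain $\xi$.
So it equals $(Y^A,Z_G(A))$ on a dense open subset $\fa^\circ\subset\fa$.
Finitely many sets $\fa^\circ$ cover $\ft$, since we may let $\fa$ run through the intersections of these subspaces.

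The morphism $\theta$ is the same for all $\xi\in\fa^\circ$.
Near a given point of $\fa^\circ$ its cone is killed by a single nonvanishing function $\rho$.
Then \eqref{eq:br} defines a homomorphism $\HH^\bullet(\X)\to\HH^\bullet(\X^A)[\rho^{-1}]$.
By Lemma~\ref{lem:central}, the block $b$ gives a homomorphism $\HH^\bullet(\X^A)\to\CC[\fa]$.
Hence $\xi\mapsto(\xi,b)$ is a morphism on $\fa^\circ$.
Each Hochschild class pulls back to a rational function on $\fa$ that is integral over $R_G$, and is therefore a polynomial.
The extended morphism is finite because $\fa\to\ft/W$ is finite.
The last assertion holds because $\X^A$ has a block exactly when $Y^A$ is nonempty.
\end{proof}

\subsection{Supports of holonomic modules}

\begin{lemma}\label{lem:stalk}
An object $\F\in\D(\X)$ is negligible at $\xi$ if and only if $H^\bullet(\B T_\xi,\F_y)^\wedge_\xi=0$ for all $y\in Y^\xi$.
\end{lemma}

\begin{proof}
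Put $A=T_\xi$.
Since $k_{\B A}$ generates $\D(\B A)$, the condition says that each stalk $\F_y\in\D(\B A)$ is negligible.
This is clearly necessary.
For the converse we may assume $Y=Y^\xi$, by Lemma~\ref{lem:loc}.

We first show that $\F$ is negligible on $Y/A=Y\times\B A$.
By stratifying, we may assume for this step that $Y$ is smooth and connected, and that the cohomology modules of $\F$ are vector bundles with flat connection.
The direct image to $Y$ of the internal endomorphisms of $\F$ then has flat bundles as cohomology modules, with fibers $\Ext^n_{\B A}(\F_y,\F_y)$.
Choose a homogeneous $\rho\in R_A$ with $\rho(\xi)\ne0$ that kills one stalk $\F_y$.
It then kills all these flat bundles.
The Leray spectral sequence has finitely many columns, so a power of $\rho$ kills $\Ext^\bullet_{Y/A}(\F,\F)$.

Now choose tori $A=A_0\subset A_1\subset\dots\subset A_m=T$, each of codimension one in the next.
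Put $M_l=\Ext^\bullet_{Y/A_l}(\F,\F)$, and let $u$ generate the characters of $A_{l+1}/A_l$.
The Gysin sequence embeds $M_{l+1}/uM_{l+1}$ in $M_l$.
Since $u(\xi)=0$, Nakayama's lemma shows inductively that every $M_l$ vanishes at $\xi$.
We conclude by \eqref{eq:torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:supp}]
Lemmas~\ref{lem:action} and~\ref{lem:loc} and Proposition~\ref{prop:kernel} give isomorphisms
\begin{align*}
  \Ext^\bullet(\F,\F)^\wedge_\xi
  &\cong\Ext^\bullet(K_\X,\F\boxtimes\VD\F)^\wedge_\xi\\
  &\cong\Ext^\bullet(K_{\X^\xi},f^*\F\boxtimes\VD f^!\F)^\wedge_\xi
  \cong\Ext^\bullet(f^!\F,f^*\F)^\wedge_\xi .
\end{align*}
By \eqref{eq:br} they are linear with respect to $\Br_\xi$.
The map $Y/L\to\X$ is smooth, and the cone $i^*j_*j^*$ of $i^!\to i^*$ takes negligible values.
So there is a morphism from an even shift of $f^!\F$ to $f^*\F$ with negligible cone.
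The last module is therefore isomorphic to $\Ext^\bullet(f^*\F,f^*\F)^\wedge_\xi$.

By Lemma~\ref{lem:central}\ref{central:pts}, the algebra $b\HH^\bullet(\X^\xi)^\wedge_\xi$ is local, with closed point $(\xi,b)$.
Hence
\begin{equation}\label{eq:supp}
  (\xi,b)\in V(\F)\iff b\cdot f^*\F\text{ is not negligible at }\xi .
\end{equation}
It remains to apply Lemma~\ref{lem:stalk}.
\end{proof}

\begin{corollary}\label{cor:compact}
An object $\F\in\D(\X)$ is compact in $\DMod(\X)$ if and only if $V(\F)$ lies over $\xi=0$.
\end{corollary}

\begin{proof}
The condition on $V(\F)$ says that $\Ext^\bullet(\F,\F)$ is bounded.
The t-structure on $\DMod(\X)$ is left complete, so $\bigoplus_{n\ge0}\F[n]=\prod_{n\ge0}\F[n]$.
If $\F$ is compact, applying $\Hom(\F,-)$ shows that $\Ext^\bullet(\F,\F)$ is bounded.

Conversely, suppose that $V(\F)$ lies over $0$.
Let $\pi$ be as in Lemma~\ref{lem:finite} and let $\tau\colon Y\to Y/T$ be the projection.
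The elements $u_1,\dots,u_m$ of a basis of the characters of $T$ act nilpotently on $\pi^!\F$.
So $\pi^!\F$ lies in the thick subcategory generated by the iterated cone of $u_1,\dots,u_m$ on it.
This cone is a shift of $\tau_!\tau^!\pi^!\F$.
By Lemma~\ref{lem:finite}, $\F$ lies in the thick subcategory generated by $\sigma_!\sigma^!\F$, where $\sigma=\pi\tau$.
That object is compact, since $\sigma^!\F$ is compact on the scheme $Y$ and $\sigma^!$ is continuous.
\end{proof}

\begin{remark}
The first half of this proof applies to every compact object of $\DMod(\X)$.
So the support theory of \cite{BIK} on $\DMod(\X)$ itself sees only the blocks.
The sets $V(\F)$ are the supports of \cite{BIK} for the ind-completion of $\D(\X)$.
\end{remark}

\begin{corollary}\label{cor:connected}
If all stabilizers of $\X$ are connected, then $H^\bullet(\X)\to\HH^\bullet(\X)$ is an isomorphism modulo nilpotent elements.
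\end{corollary}

\begin{proof}
We first show that $b\cdot k_\X\ne0$ for every block $b$.
Suppose that $b\cdot k_\X=0$.
Let $\iota\colon\B G_y\to\X$ be the inclusion of an orbit.
The idempotent $b$ acts on $\iota_*k$ by a scalar, and this scalar is zero because the unit $k_\X\to\iota_*k$ is nonzero.
Since $G_y$ is connected, $k$ generates $\D(\B G_y)$.
So $b$ kills the direct image $\delta_y$ of $k$ under $y\colon\mathrm{pt}\to\X$.
By Lemma~\ref{lem:action}, $\Ext^\bullet(bK_\X,\delta_y\boxtimes\delta_{y'})=0$ for all $y$ and $y'$.
Thus all stalks of $bK_\X$ vanish, which contradicts $b\neq0$.

Centralizers of tori in connected groups are connected, so the same holds for every $\X^\xi$.
For a block $b$ of $\X^\xi$, the object $b\cdot k$ is therefore the constant sheaf on a nonempty union of components.
By Theorem~\ref{thm:main}\ref{main:supp}, $V(k_\X)$ is the whole spectrum.
But $V(k_\X)$ is the zero set of $\ker\varepsilon$, so this ideal is nilpotent.
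\end{proof}

\begin{example}
Let $G$ be connected reductive and let $Y$ be its nilpotent cone.
Then $Y^\xi$ is the nilpotent cone of $G_\xi$.
The blocks of $\X^\xi$ are indexed by Lusztig's cuspidal data $(M,\mathcal C)$ for $G_\xi$ \cite{RR}.
A Levi subgroup $M$ of $G$ lies in $G_\xi$ exactly when $\xi\in\Lie Z_M$.
So the set of points of $\Spec\HH^\bullet(Y/G)$ is
\[
  \coprod_{(M,\mathcal C)}(\Lie Z_M)/N_G(M,\mathcal C),
\]
where the union is over conjugacy classes of cuspidal data for $G$.
Ordinary cohomology $H^\bullet(Y/G)=R_G$ accounts only for the piece with $M=T$.
\end{example}

\begin{remark}
Finite generation fails for general stacks of finite type with affine stabilizers.
Let $\X$ be the classifying stack of a two-dimensional torus over an affine nodal cubic, with nontrivial unipotent monodromy.
The even and odd parts of $H^\bullet(\X)$ are the invariants $\CC[u]$ and the coinvariants $\CC[u,v]/(u)$ of the monodromy on $\CC[u,v]$.
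This algebra is not finitely generated, and it is a quotient of $\HH^\bullet(\X)$.
\end{remark}

\section{Low degrees}\label{sec:low}

In this section $Y$ is smooth of pure dimension $n$ and has affine diagonal, so that the map $a$ is affine.
Let $Z\subset G$ be a finite central subgroup acting trivially on $Y$.
Let $Y_0\subset Y$ be a $G$-stable open subset such that $G/Z\times Y_0\to Y_0\times Y_0$ is an immersion.
Put
\[
  \delta=n-\dim\{(\gamma,y)\in G\times(Y\setminus Y_0):\gamma y=y\},
\]
with $\delta=\infty$ if $Y_0=Y$.

\begin{proposition}\label{prop:low}
If $\delta>0$, the homomorphism $H^\bullet(\X)\otimes\CC[Z]\to\HH^\bullet(\X)$, $c\otimes z\mapsto c\,[z]$, is bijective in all degrees less than $\delta$.
\end{proposition}

\begin{proof}
All complexes in this proof are regular holonomic, and we regard them as constructible complexes.
Degrees refer to the ordinary t-structure unless we say otherwise.

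Put $\mathcal A=\Delta^!\Delta_!k_\X$ and $e=\dim G$.
By smooth base change, the complex on $Y$ underlying $\mathcal A$ is $\Delta_Y^!a_!k[2e]$.
The automorphisms $[z]$ are adjoint to a morphism $\beta\colon k_\X\otimes\CC[Z]\to\mathcal A$, which induces the map in the statement.
It suffices to stratify $Y$ by $G$-stable subvarieties on which the $!$-restriction of the cone of $\beta$ lies in degrees $\ge\delta$.

Over $Y_0$, the map $a$ is a $Z$-torsor followed by an immersion $\bar a$, and $\Delta_Y$ is the unit section followed by $\bar a$.
Since $\bar a^!\bar a_!$ is the identity, $\mathcal A|_{Y_0}$ is a sum of constant sheaves indexed by $Z$.
The components of $\beta$ are the inclusions of the summands.
So $\beta$ is an isomorphism over $Y_0$.

Let $S\subset Y\setminus Y_0$ be a smooth locally closed $G$-stable subvariety of codimension $c$.
Assume that $G$ permutes its components transitively and that all its stabilizers have the same dimension $h$.
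By the definition of $\delta$ we have $c-h\ge\delta$.
By noetherian induction it is enough to prove the bound on some nonempty $G$-stable open subset of each such $S$.

The constructible set $a(G\times S)$ has dimension $n-c+e-h$.
Choose a smooth, dense, $G\times G$-stable open subset $Q$ of its closure, contained in $a(G\times S)$, on which the $!$-restriction of $a_!k$ has locally constant cohomology.
Every orbit in $Q$ meets the diagonal.
So $S'=\{y:(y,y)\in Q\}$ is a nonempty $G$-stable open subset of $S$, and it has codimension $e-h$ in $Q$.

Since $a$ is affine, $a_!$ is left exact for the perverse t-structure \cite[Corollaire~4.1.2]{BBD}.
So is $!$-restriction to $Q$.
The $!$-restriction of $a_!k$ to $Q$ therefore lies in perverse degrees $\ge n+e$, hence in ordinary degrees $\ge n+e-\dim Q=c+h$.
As it is locally constant, its further $!$-restriction to $S'$ raises degrees by $2(e-h)$.
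Thus the $!$-restriction of $\mathcal A$ to $S'$ lies in degrees at least
\[
  (c+h)+2(e-h)-2e=c-h\ge\delta .
\]
The $!$-restriction of $k_Y$ to $S'$ lies in degree $2c\ge2\delta\ge\delta+1$.
The bound for the cone follows.
\end{proof}

\section{Bundles on a curve}\label{sec:bun}

From now on $G$ is connected reductive and $C$ has genus $g\ge2$.
The stack $\Bun_G$ is smooth of dimension $(g-1)\dim G$ and has affine diagonal.
Its components $\Bun_G^d$ are indexed by $d\in\pi_1(G)$.
The letter $\U$ always denotes a quasi-compact open substack.

Fix $x\in C$, and let $G_n$ be the group of maps from the divisor $nx$ to $G$.
For $n$ large, the bundles in $\U$ with a trivialization on $nx$ form a smooth scheme $Y$ of finite type \cite{W}.
Thus $\U=Y/G_n$ is a quotient stack, and $Y$ has affine diagonal.
The kernel of $G_n\to G$ is unipotent, so $R_{G_n}=R_G$.

\subsection{Open substacks and their fixed loci}

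\begin{lemma}\label{lem:limit}
For every $i$ we have $\HH^i(\Bun_G)=\lim_\U\HH^i(\U)$.
\end{lemma}

\begin{proof}
We have $\DMod(\Bun_G)=\lim_\U\DMod(\U)$.
So the endomorphism complex of the identity is the limit of the endomorphism complexes of the restriction functors to the $\U$.
Each restriction functor has a continuous and fully faithful right adjoint.
Its endomorphisms are therefore those of the identity of $\DMod(\U)$.
There is a cofinal sequence of substacks $\U$, and each $\HH^i(\U)$ is finite-dimensional, so there is no $\lim^1$ term.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\xi\in\ft$ have centralizer $L\subset G$.
Then $\U^\xi$ is the preimage $\U_L$ of $\U$ in $\Bun_L$.
\end{lemma}

\begin{proof}
The centralizer of $\xi$ in $G_n$ is $L_n$.
The objects classified by $Y$ have no automorphisms.
So a family of $T_\xi$-fixed points of $Y$ is a family of bundles with trivialization on $nx$, together with an action of $T_\xi$ that is the standard one in the trivialization.
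In a connected family of homomorphisms from a torus to $G$, the conjugacy class is constant.
Since $C$ is connected, such an action is the same as a reduction to $L$ compatible with the trivialization.
Thus $Y^\xi$ classifies bundles in $\U_L$ with a trivialization on $nx$.
\end{proof}

\subsection{Blocks}

Define $\mu$ for any connected reductive $G$ as in Theorem~\ref{thm:bun}\ref{bun:range}, with $\mu=\infty$ for a torus.
Conjugacy classes have even dimension, so $\mu\ge1$.

We apply Section~\ref{sec:low} to the action of $G_n/Z_G^0$ on $Y$, with $Z=\pi_0(Z_G)$.
Let $Y_0$ be the locus of stable bundles with automorphism group $Z_G$.
These bundles form an open substack, which is a $Z_G$-gerbe over an open subscheme of the coarse moduli space \cite{BH}.
That space is separated, so $G_n/Z_G\times Y_0\to Y_0\times Y_0$ is an immersion.

\begin{lemma}\label{lem:delta}
In this situation $\delta\ge(g-1)\mu$.
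\end{lemma}

The treatment of nilpotent sections below follows an argument of Ginzburg, see \cite[Section~2.10]{BD}.

\begin{proof}
It suffices to prove two bounds:
\begin{enumerate}
\item\label{delta:a} the locus of bundles that are not stable has codimension at least $(g-1)\mu$;
\item\label{delta:b} the stack of pairs $(\mathcal E,\gamma)$ with $\gamma\in\Aut(\mathcal E)\setminus Z_G$ has dimension at most $(g-1)(\dim G-\mu)+\dim Z_G$.
\end{enumerate}
Indeed, \ref{delta:b} bounds the pairs with noncentral $\gamma$ in the definition of $\delta$.
It also shows that the bundles with a noncentral automorphism have codimension at least $(g-1)\mu$.
Together with \ref{delta:a}, this bounds the pairs with central $\gamma$.

A bundle that is not stable has a reduction $\mathcal P$ to a proper parabolic $P$ with $\deg\operatorname{ad}\mathcal P\ge0$.
Such reductions form a stack of dimension at most $(g-1)\dim P$.
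A generic central element of a Levi factor of $P$ has a conjugacy class of dimension $2\dim G/P$.
So $\dim G/P\ge\mu$, which proves \ref{delta:a}.

For \ref{delta:b}, take the Jordan decomposition of $\gamma$.
Since $C$ is projective, the semisimple part has the same conjugacy class at all points of $C$, say that of $t\in T$.
It defines a reduction of $\mathcal E$ to the reductive group $H=Z_G(t)$, which may be disconnected.
The unipotent part is $\exp\nu$ for a nilpotent section $\nu$ of the adjoint bundle of this reduction.
Over a dense open subset of $C$, the section $\nu$ takes values in the $H$-orbit of one nilpotent element $\nu_0\in\fh$.
There are finitely many choices of $H$ and of this orbit, so we may fix both.

Let $\fh_{\ge l}$ be the Jacobson--Morozov filtration of $\nu_0$, with graded pieces $\fh_l$.
Its stabilizer $P\subset H$ is a parabolic subgroup with Lie algebra $\fh_{\ge0}$.
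It contains $Z_H(\nu_0)$, and the orbit $P\nu_0$ is open in $\fh_{\ge2}$.
Thus $\nu$ defines a reduction $\mathcal P$ to $P$ generically, and this reduction extends over $C$.
Denote associated bundles by a superscript $\mathcal P$.
Then $\nu$ is a section of $\fh_{\ge2}^{\mathcal P}$ that lies generically in the open orbit.

The deformations of $(\mathcal P,\nu)$ are governed by the complex $\operatorname{ad}\nu\colon\fh^{\mathcal P}_{\ge0}\to\fh^{\mathcal P}_{\ge2}$.
This map is generically surjective, so the second hypercohomology vanishes.
By Riemann--Roch, the stack of these pairs is smooth of dimension
\[
  (g-1)(\dim\fh_0+\dim\fh_1)-\deg\fh_0^{\mathcal P}-\deg\fh_1^{\mathcal P}.
\]
The bundle $\fh_0^{\mathcal P}$ is self-dual, so it has degree zero.
The map $\operatorname{ad}\nu\colon(\fh_1^{\mathcal P})^*=\fh_{-1}^{\mathcal P}\to\fh_1^{\mathcal P}$ is generically an isomorphism, so $\deg\fh_1^{\mathcal P}\ge0$.
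Moreover
\[
  \dim\fh_0+\dim\fh_1=\dim Z_H(\nu_0)=\dim G-2m,
\]
where $2m$ is the dimension of the conjugacy class of $t\exp\nu_0$ in $G$.
This class is noncentral, so $m\ge\mu$.

Finally, $t$ varies in the center of $H$.
Write the dimension of this center as $\dim Z_G+w$.
At least $w$ positive roots of $G$ are not roots of $H$, so $2w\le\dim G/H\le2m$.
The pairs $(\mathcal E,\gamma)$ of the given type therefore have dimension at most
\[
  (g-1)\dim G+\dim Z_G-(2g-3)m .
\]
Since $2g-3\ge g-1$, this proves \ref{delta:b}.
\end{proof}

For $d\in\pi_1(G)$ let $e^d$ be the idempotent of the component $\Bun_G^d$.
For a character $\chi$ of $\pi_0(Z_G)$ let $e_\chi$ be the idempotent that projects onto the part where each $[z]$ acts by $\chi(z)$.

\begin{proposition}\label{prop:blocks}
The blocks of $\U$ are the idempotents $e^de_\chi$, where $\U$ meets $\Bun_G^d$ and $\chi$ is any character of $\pi_0(Z_G)$.
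\end{proposition}

\begin{proof}
Put $\overline\U=Y/(G_n/Z_G^0)$.
By Lemma~\ref{lem:delta} and Proposition~\ref{prop:low}, we have $\HH^0(\overline\U)=H^0(\overline\U)\otimes\CC[\pi_0(Z_G)]$.
Each $\Bun_G^d$ is irreducible, so its nonempty open substacks are connected.
Now apply Lemma~\ref{lem:central}\ref{central:prod}.
\end{proof}

Combining Theorem~\ref{thm:main}, Lemma~\ref{lem:fixed}, and Proposition~\ref{prop:blocks} for the group $L$, we obtain the following.

\begin{corollary}\label{cor:U}
For $\xi\in\ft$ with centralizer $L$ we have $\HH^\bullet(\U)^\wedge_\xi\cong\HH^\bullet(\U_L)^\wedge_\xi$.
The characters of $\HH^\bullet(\U)$ over $\xi$ are indexed by the pairs $(d,\chi)$, where $\U_L$ meets $\Bun_L^d$ and $\chi$ is a character of $\pi_0(Z_L)$.
\end{corollary}

\subsection{Passage to the limit}

By Lemma~\ref{lem:compat}, the character attached to $(\xi,d,\chi)$ is compatible with enlarging $\U$.
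So every triple defines a continuous character of $\HH^\bullet(\Bun_G)$.
We now evaluate it on the classes that we know.

\begin{lemma}\label{lem:values}
Let $\lambda\in X_*(T)$ represent $d\in\pi_1(L)$.
The character $(\xi,d,\chi)$ takes the value $1$ on the idempotent of the component of $\Bun_G$ given by $\lambda$.
It sends
\[
  [z]\mapsto\chi(z)\quad(z\in Z_G),\qquad a_i\mapsto p_i(\xi),\qquad f_i\mapsto(\partial_\lambda p_i)(\xi).
\]
\end{lemma}

\begin{proof}
The value on $[z]$ follows from Lemma~\ref{lem:compat}.
By the same lemma, a cohomology class is first restricted to $\U_L^d=\U_L\cap\Bun_L^d$, and is then evaluated at a character of $H^\bullet(\U_L^d)$ lying over $\xi$.
Put $A=Z_L^0$.
As in Lemma~\ref{lem:central}, $H^\bullet(\U_L^d)$ is the tensor product of $\CC[\fa]$ with a connected graded algebra that is finite over $R_{L/A}$.
So it has only one character over $\xi$.
We can compute that character by restricting along $\B A\to\U_L^d$ at any bundle and evaluating at $\xi$.

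After enlarging $\U$, we may use a bundle induced from a $T$-bundle of degree $\lambda$.
On $\B A\times C$ the universal bundle then reduces to $T$.
Its $\ft$-valued Chern class is $u+\lambda\,[x]$, where $u\in\fa^*\otimes\ft$ is the inclusion and $[x]\in H^2(C)$ is the class of a point.
The claim follows from $p_i(u+\lambda[x])=p_i(u)+(\partial_\lambda p_i)(u)\,[x]$.
\end{proof}

We will use two standard facts about a Levi subgroup $L$.
The map $Z_G\to\pi_0(Z_L)$ is surjective, and the kernel of $\pi_1(L)\to\pi_1(G)$ is torsion-free.

\begin{proof}[Proof of Theorem~\ref{thm:bun}]
\ref{bun:pts}
The image of $\HH^\bullet(\Bun_G)$ in $\HH^\bullet(\U)$ contains the image of $R_G$.
So $\HH^\bullet(\U)$ is finite over it, and each of its characters extends to $\HH^\bullet(\U)$.
By Corollary~\ref{cor:U}, every continuous character comes from a triple.

Conversely, we recover the triple from the values in Lemma~\ref{lem:values}.
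The values on the $a_i$ determine $\xi$ up to conjugacy, and we fix a representative.
The values on $Z_G$ determine $\chi$.
Let $W_L$ be the Weyl group of $L$.
The map $\ft/W_L\to\ft/W$ is \'etale at $\xi$, so the differentials of the $p_i$ at $\xi$ span $(\ft^*)^{W_L}$.
Hence the values on $f_1,\dots,f_r$ determine $d$ modulo torsion.
The values on idempotents determine the image of $d$ in $\pi_1(G)$.
Together these determine $d$.

\ref{bun:ring}
By Theorem~\ref{thm:main}\ref{main:supp}, the support of $k_\U$ consists of the points $(\xi,d,\chi)$ with $\chi=1$.
These are all the points at which $e_1$ is nonzero.
So the kernel of $\varepsilon\colon e_1\HH^\bullet(\U)\to H^\bullet(\U)$ is nilpotent.
The map
\[
  \varepsilon\colon e_1\HH^\bullet(\Bun_G)\to H^\bullet(\Bun_G)
\]
is surjective, with section $c\mapsto e_1c$.
By what we have just shown, a class is locally nilpotent if and only if its image under this map is.

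It remains to find the locally nilpotent classes in $H^\bullet(\Bun_G^d)$.
By the theorem of Atiyah and Bott \cite{AB,HS}, this algebra is the tensor product of $\CC[a_1,\dots,a_r,f_1,\dots,f_s]$ with an exterior algebra on $2gr$ odd generators.
The odd generators generate a nilpotent ideal.
Suppose that a polynomial in the even generators is locally nilpotent.
By Lemma~\ref{lem:values} it vanishes at
\[
  \bigl(p_1(\xi),\dots,p_r(\xi),\,(\partial_\lambda p_1)(\xi),\dots,(\partial_\lambda p_s)(\xi)\bigr)
\]
for all regular $\xi$ and all $\lambda$ in the coset $d$ of the coroot lattice.
For regular $\xi$, the differentials of $p_1,\dots,p_s$ form a basis of the dual of the span of the coroots.
So these points are Zariski dense in $\CC^{r+s}$, and the polynomial is zero.

\ref{bun:range}
For each $\U$ the statement follows from Proposition~\ref{prop:low} and Lemma~\ref{lem:delta}.
We pass to the limit by Lemma~\ref{lem:limit}.

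\ref{bun:supp}
Let $P$ be any parabolic subgroup with Levi factor $L$.
The constant term $\CT_P\F$ is obtained by $*$-pullback to $\Bun_P$ and $!$-pushforward to $\Bun_L$.
Let $Y_P$ classify the $P$-bundles, trivialized on $nx$, whose associated $L$-bundle lies in $\U_L$.
A $P$-bundle degenerates to its associated $L$-bundle, and $\U$ is open.
So there are $L_n$-equivariant maps of schemes of finite type
\[
  Y\xleftarrow{\ p\ }Y_P\xrightarrow{\ q\ }Y^\xi .
\]
The fibers of $Y_P/L_n\to Y_P/P_n$ are affine spaces.
Hence $q_!p^*\F$ is the restriction of $\CT_P\F$ to $\U_L$, up to an even shift.

The proof of Lemma~\ref{lem:fixed} shows that $Y_P^\xi=Y^\xi$.
By Lemma~\ref{lem:loc}, restriction to this fixed locus gives a morphism $q_!p^*\F\to f^*\F$ with negligible cone.
By \eqref{eq:supp}, the point $(\xi,d,\chi)$ lies in $V(\F|_\U)$ if and only if
\[
  \mathcal M=e^de_\chi\,(\CT_P\F)|_{\U_L}
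\]
is not negligible at $\xi$.
So far $\F$ may be any holonomic D-module.

The constant term is a hyperbolic localization \cite{DG3}, so it preserves purity by Braden's theorem \cite{B}.
If $\F$ is pure, $\mathcal M$ is therefore a direct sum of shifts of equivariant perverse sheaves.
A perverse sheaf on $Y^\xi\times\B T_\xi$ is pulled back from $Y^\xi$, up to shift.
So the $T_\xi$-equivariant cohomology of each stalk of $\mathcal M$ is a free module, and it is zero only if the stalk is.
By Lemma~\ref{lem:stalk}, $\mathcal M$ is negligible only if it is zero.
We conclude by letting $\U$ grow.
\end{proof}

\begin{example}
Let $G=\mathrm{PGL}_2$.
On each of the two components of $\Bun_G$, the algebra in Theorem~\ref{thm:bun}\ref{bun:ring} is $\CC[a,f]$ with $\deg a=4$ and $\deg f=2$.
Identify $\ft$ with $\CC$ so that $X_*(T)=\mathbb Z$, and take $p_1(\xi)=\xi^2$.
The continuous characters are the points $(a,f)=(\xi^2,2\lambda\xi)$ with $\lambda\equiv d \bmod 2$.
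They fill out the countably many curves $f^2=4\lambda^2a$, whose union is Zariski dense in the plane.
The support of a nonzero pure Hodge module on $\Bun_G^d$ consists of the origin together with the curves for which its constant term of degree $\lambda$ is nonzero.

Away from $\xi=0$ our results also describe the nilpotent classes.
For any $G$ and any regular $\xi$, Corollary~\ref{cor:U} and Lemma~\ref{lem:central} give
\[
  \lim_\U\HH^\bullet(\U)^\wedge_\xi\;\cong\prod_{\lambda\in X_*(T)}H^\bullet\bigl(\operatorname{Jac}(C)^r\bigr)\otimes{\textstyle\bigwedge}\ft\otimes\CC[\ft]^\wedge_\xi .
\]
\end{example}

\end{document}
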